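\documentclass[twoside,11pt]{amsart}

\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Observation}[Theorem]{Observation}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{notation}[Theorem]{Notation}

\numberwithin{equation}{section}

\begin{document}

\baselineskip=16pt

\title[A short proof of the Kustin--Vraciu theorem]{\bf A short proof of the Kustin--Vraciu theorem on the Weak Lefschetz Property}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{AMS 2020 {\em Mathematics Subject Classification}. Primary 13E10; Secondary 13A35, 13C40.}

\thanks{Keywords: Frobenius Descent, Lowering Operator, Monomial Complete Intersections, Weak Lefschetz Property}

\begin{abstract}
Let $\pmb k$ be an infinite field of characteristic $p>0$ and let $A$ be the ring $\pmb k[x_1,\dots,x_n]/(x_1^d,\dots,x_n^d)$, with $4\le n$. Kustin and Vraciu determined the triples $(n,d,p)$ for which $A$ has the Weak Lefschetz Property (WLP). We give a short, self-contained proof of their entire classification. Put $L=x_1+\dots+x_n$. In a monomial complete intersection of socle degree $2t+1$, one commutator identity shows that every form of degree $t$ which is killed by $L$ is a multiple of $L^{p-1}$. Since $L^p=x_1^p+\dots+x_n^p$, this allows us to divide the exponents by $p$ and argue by induction. The argument needs no determinants, no sheaf cohomology, and no information about Jordan types.
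\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a standard graded Artinian algebra over a field $\pmb k$. A linear form is a {\it Lefschetz element} of $A$ if each of the maps $A_j\to A_{j+1}$ that it induces is injective or surjective, and $A$ has the {\it Weak Lefschetz Property} (WLP) if such a form exists. In characteristic zero every monomial complete intersection has the WLP \cite{St,W,RRR}. In positive characteristic, with all exponents equal, the case of three variables was settled by Brenner and Kaid \cite{BK}, and the case of four or more variables by the following theorem of Kustin and Vraciu \cite{KV}.

\begin{Theorem}\label{main} Let $\pmb k$ be an infinite field of characteristic $p>0$, let $n$ and $d$ be positive integers with $4\le n$, and let $A=\pmb k[x_1,\dots,x_n]/(x_1^d,\dots,x_n^d)$.
\begin{enumerate}
\item For $p=2$, the ring $A$ has the WLP exactly when $d=1$.
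\item For $p$ odd and $n=4$, the ring $A$ has the WLP exactly when $d=kq+r$, where $q=p^e$ with $0\le e$, $k$ is an integer with $1\le k\le \frac{p-1}2$, and $r=\frac{q\pm1}2$.
\item For $5\le n$, the ring $A$ has the WLP exactly when $\left\lfloor\frac{n(d-1)+3}2\right\rfloor\le p$.
\end{enumerate}
\end{Theorem}

The proof of sufficiency in \cite{KV} eliminates one variable at a time, quotes the evaluation of a family of binomial determinants, and computes the $p$-adic valuations of these determinants. The proof of necessity, for $5\le n$, is divided into nine cases.

Other routes to Theorem \ref{main} pass through more general results. Vraciu \cite{V} found the least degree of a non-Koszul relation for a wide range of exponents. Kyomuhangi, Marangone, Raicu, and Reed \cite{KMRR26} characterized the WLP for arbitrary exponents, using their calculation of cohomology on the incidence correspondence, and deduced Theorem \ref{main}. LaClair \cite{La} independently gave an equivalent characterization in terms of taxicab balls, and his argument is the closest to ours. Its key input is a structure theorem for the graded version of the representation ring of Han and Monsky \cite{HM}: every Jordan block of $L=x_1+\dots+x_n$ whose length is prime to $p$ is centered at half the socle degree \cite[Prop.~5.4]{KMRR24}.

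We show that, for Theorem \ref{main}, a calculation of a few lines can take the place of the determinants, the cohomology, or the structure theorem. (We do not reprove the classification for arbitrary exponents.) The proof has three ingredients.

\smallskip\noindent {\bf (1)} The WLP is measured by an integer $\delta$, which changes by $\pm1$ when one exponent changes by $1$. Consequently, the WLP passes from a ring of odd socle degree to each of its neighbors. This is explained in Section 2.

\smallskip\noindent {\bf (2)} Suppose that the socle degree is $2t+1$ and that $u$ is a form of degree $t$ with $Lu=0$. Then the $\mathfrak{sl}_2$ lowering operator $F$ satisfies $L^{p-1}F^{p-1}u=u$, however large the exponents are. Sorting the monomials of $F^{p-1}u$ by their exponents modulo $p$ leads to a ring whose exponents are about $p$ times smaller. In Section 3 this yields all of the sufficiency assertions.

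\smallskip\noindent {\bf (3)} The Frobenius endomorphism gives a lower bound for $\delta$. In Section 4 we obtain all of the necessity assertions from three instances of this bound.

\smallskip
Our contribution is ingredient (2), together with the use of parity which makes this one degree suffice. The $\mathfrak{sl}_2$ action and its commutation formulas are classical \cite{W}; see \cite[Sect.~6]{P} for their use when $p$ exceeds the socle degree. The bound in (3) is known, and we have only shortened its application. Further attributions accompany the individual statements. All citations are for credit only, since everything that we use is proved here.

\begin{notation} Throughout, $\pmb k$ is an infinite field of characteristic $p>0$, $2\le n$, and $L=x_1+\dots+x_n$. The letter $q$ denotes a power $p^e$ with $0\le e$, and $\pmb a$ and $\pmb b$ denote $n$-tuples of positive integers. For $\pmb c\in\mathbb Z^n$, put $|\pmb c|=\sum_i|c_i|$. We call $\pmb a$ and $\pmb b$ {\it neighbors} if $|\pmb a-\pmb b|=1$. As in \cite{KV}, $d\!:\!n$ is the $n$-tuple $(d,\dots,d)$.
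\end{notation}

\begin{Definition} Let
$$A(\pmb a)=\frac{\pmb k[x_1,\dots,x_n]}{(x_1^{a_1},\dots,x_n^{a_n})},$$
let $\sigma(\pmb a)=|\pmb a|-n$ be the socle degree of $A(\pmb a)$, and let $m(\pmb a)$ be the least degree of a non-zero form of $A(\pmb a)$ which is killed by $L$. Define
$$\delta(\pmb a)=\sigma(\pmb a)-2m(\pmb a).$$
\end{Definition}

\section{The WLP and the degrees of forms killed by $L$}

This section contains three standard facts. The first translates the WLP into a condition on $\delta$; compare \cite[Props.~2.1 and 2.2]{MMN}.

\begin{Lemma}\label{translate} The ring $A(\pmb a)$ has the WLP if and only if $\delta(\pmb a)\le 0$.\end{Lemma}

\begin{proof} Write $A=A(\pmb a)$ and $\sigma=\sigma(\pmb a)$. Having maximal rank is an open condition and $\pmb k$ is infinite; so, if $A$ has a Lefschetz element, then it has one with no zero coefficient. Rescale the variables to see that $A$ has the WLP if and only if $L$ is a Lefschetz element.

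The inequality $\delta(\pmb a)\le0$ says that $L$ is injective on $A_j$ whenever $2j<\sigma$. The pairings $A_j\times A_{\sigma-j}\to A_\sigma$ are perfect, and they make $L:A_j\to A_{j+1}$ dual to $L:A_{\sigma-j-1}\to A_{\sigma-j}$. Thus, if $\delta(\pmb a)\le 0$, then $L:A_j\to A_{j+1}$ is surjective whenever $\sigma\le 2j$, and $L$ is a Lefschetz element.

Conversely, suppose that $L$ is a Lefschetz element which is not injective on some $A_j$ with $2j<\sigma$. Then $A/LA$ vanishes in degree $j+1$, and hence in all higher degrees. This gives $\dim A_{\sigma-j}\le \dim A_{j+1}<\dim A_j$, which contradicts duality.
\end{proof}

The second fact appears, in the language of relations, in \cite[Sect.~3]{V}. For $n=3$ it is a familiar property of syzygy gaps; see \cite{Han,Mo}.

\begin{Lemma}\label{neighbor} If $\pmb a$ and $\pmb b$ are neighbors, then $\delta(\pmb b)=\delta(\pmb a)\pm1$. If, in addition, $\sigma(\pmb a)$ is odd and $\delta(\pmb a)\le0$, then $\delta(\pmb b)\le 0$.\end{Lemma}

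\begin{proof} For the first assertion we may assume that $b_i=a_i+1$ for some $i$, and it suffices to prove that $m(\pmb a)\le m(\pmb b)\le m(\pmb a)+1$. Multiplication by $x_i$ is an injective module homomorphism $A(\pmb a)\to A(\pmb b)$, and this gives the inequality on the right. Now let $u\in A(\pmb b)$ be a non-zero form killed by $L$. Either $u$ has non-zero image in the quotient ring $A(\pmb a)$, or else $u=x_iv$ for a non-zero form $v\in A(\pmb a)$, in which case $Lv=0$ by injectivity. In both cases $m(\pmb a)\le \deg u$.

Under the additional hypotheses $\delta(\pmb a)$ is odd, so $\delta(\pmb a)\le-1$ and the second assertion follows.
\end{proof}

The third fact describes the action of $L^q$. This device goes back to \cite{HM}, and it is used in the present form in \cite[Sect.~2.2]{La}.

\begin{Observation}\label{split} Fix $\pmb a$ and $q$. For each $\pmb\rho\in\mathbb Z^n$ with $0\le\rho_i<\min\{q,a_i\}$ for all $i$, put $b_i=\lceil (a_i-\rho_i)/q\rceil$ and define
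$$\varphi_{\pmb\rho}:A(\pmb b)\to A(\pmb a)\quad\text{by}\quad \varphi_{\pmb\rho}(v)=x_1^{\rho_1}\cdots x_n^{\rho_n}\,v(x_1^q,\dots,x_n^q).$$
Then each $\varphi_{\pmb\rho}$ is injective, $A(\pmb a)$ is the direct sum of the images of these maps, and $L^q\varphi_{\pmb\rho}(v)=\varphi_{\pmb\rho}(Lv)$.
\end{Observation}

\begin{proof} An integer $\beta$ satisfies $\rho_i+q\beta<a_i$ if and only if $\beta<b_i$. So $\varphi_{\pmb\rho}$ is well defined, and it matches the monomial basis of $A(\pmb b)$ with the basis monomials of $A(\pmb a)$ whose exponent is congruent to $\pmb\rho$ modulo $q$. The last assertion holds because $L^q=x_1^q+\dots+x_n^q$.
\end{proof}

\section{Sufficient conditions for $A(\pmb a)$ to have the WLP}

Both of our sufficient conditions, Corollary \ref{small} and Theorem \ref{cube}, come from the following calculation.

\begin{Lemma}\label{key} Assume that $\sigma(\pmb a)=2t+1$. If $u\in A(\pmb a)_t$ and $Lu=0$, then $u=L^{p-1}z$ for some $z\in A(\pmb a)_{t-p+1}$.\end{Lemma}

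\begin{proof} Define linear operators $F_i$ on the monomial basis of $A(\pmb a)$ by
$$F_i(x^{\pmb\alpha})=\alpha_i(a_i-\alpha_i)\,x^{\pmb\alpha}/x_i,$$
where the right side is zero if $\alpha_i=0$. The operator $F_i$ commutes with multiplication by every variable other than $x_i$, and
$$(F_ix_i-x_iF_i)(x^{\pmb\alpha})=\big[(\alpha_i+1)(a_i-\alpha_i-1)-\alpha_i(a_i-\alpha_i)\big]x^{\pmb\alpha}=(a_i-1-2\alpha_i)x^{\pmb\alpha}.$$
(This includes the extreme cases $\alpha_i=0$ and $\alpha_i=a_i-1$.) Put $F=\sum_iF_i$. Then $FL-LF$ acts on $A(\pmb a)_{t-j}$ as the scalar $\sigma(\pmb a)-2(t-j)=2j+1$. It follows that
$$LF^ju=-j^2F^{j-1}u\quad\text{for } 1\le j.$$
Indeed, $LFu=FLu-u=-u$, and the formula for $j$ gives
$$LF^{j+1}u=FLF^ju-(2j+1)F^ju=-(j+1)^2F^ju.$$
Therefore $L^{p-1}F^{p-1}u=(-1)^{p-1}\big((p-1)!\big)^2u=u$, by Wilson's theorem. Take $z=F^{p-1}u$.
\end{proof}

\begin{Proposition}\label{descent} If $\sigma(\pmb a)$ is odd and $0<\delta(\pmb a)$, then
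\begin{enumerate}
\item $2p-1\le\sigma(\pmb a)$, and
\item there is an $n$-tuple $\pmb b$, with $|a_i-pb_i|<p$ for all $i$, such that
$$|\pmb a-p\pmb b|<p\,\delta(\pmb b)+(n-2)(p-1).$$
\end{enumerate}
\end{Proposition}

\begin{proof} Write $\sigma(\pmb a)=2t+1$. By hypothesis, $L$ kills a non-zero form $u$ of degree at most $t$. A non-zero form of degree less than $\sigma(\pmb a)$ has non-zero product with some variable, so we may assume that $\deg u=t$. Lemma \ref{key} provides a non-zero form $z$ of degree $t-p+1$ with $L^pz=0$. In particular $p-1\le t$, which is (1).

Decompose $z$ according to Observation \ref{split}, with $q=p$, and pick a non-zero component $\varphi_{\pmb\rho}(v)$, where $v\in A(\pmb b)$. Then $Lv=0$, and so $|\pmb\rho|+p\,m(\pmb b)\le t-p+1$. Put $c_i=a_i-pb_i$. The definition of $b_i$ gives $\rho_i-p<c_i\le\rho_i$; hence $|c_i|<p$ and $|c_i|\le 2\rho_i-c_i$. Since $\sum_ic_i=\sigma(\pmb a)-p\,\sigma(\pmb b)-n(p-1)$, we conclude that
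\begin{align*}
|\pmb a-p\pmb b|&\le 2|\pmb\rho|-\textstyle\sum_ic_i\\
&\le 2\big(t-p+1-p\,m(\pmb b)\big)-(2t+1)+p\,\sigma(\pmb b)+n(p-1)\\
&=p\,\delta(\pmb b)+(n-2)(p-1)-1.\qedhere
\end{align*}
\end{proof}

The next statement is due to Kustin and Vraciu \cite{KV} for equal exponents; for the general case see Cook \cite[Prop.~3.5]{C}.

\begin{Corollary}\label{small} If $\sigma(\pmb a)\le 2p-2$, then $\delta(\pmb a)\le0$.\end{Corollary}

\begin{proof} If $\sigma(\pmb a)$ is odd, use Proposition \ref{descent}(1). If $\sigma(\pmb a)$ is even and positive, then $\pmb a$ has a neighbor of socle degree $\sigma(\pmb a)-1$, and Lemma \ref{neighbor} applies. If $\sigma(\pmb a)=0$, then $\delta(\pmb a)=0$.
\end{proof}

For $n=4$, the induction is carried out on all sixteen vertices of a cube at once.

\begin{Theorem}\label{cube} Assume that $n=4$ and that $p$ is odd. Fix an odd integer $N$ with $3\le N\le p$. Then $\delta(\pmb a)\le0$ for every $q$ and every $\pmb a$ in
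$$C_q=\left\{\tfrac{Nq-1}2,\tfrac{Nq+1}2\right\}^4.$$
\end{Theorem}

\begin{proof} We use induction on $q$. If $q=1$, then $\sigma(\pmb a)\le 2N-2\le 2p-2$ and Corollary \ref{small} applies. Let $1<q$. Each element of $C_q$ of even socle degree has a neighbor in $C_q$ of odd socle degree; so, by Lemma \ref{neighbor}, we may assume that $\sigma(\pmb a)$ is odd.

Suppose that $0<\delta(\pmb a)$, and take $\pmb b$ from Proposition \ref{descent}(2). The integer $2pb_i-Nq$ is an odd multiple of $p$, and its absolute value is at most $2|pb_i-a_i|+1<2p$. Thus $2pb_i=Nq\pm p$ for each $i$. It follows that $\pmb b\in C_{q/p}$, so that $\delta(\pmb b)\le 0$ by induction. It also follows that $\frac{p-1}2\le|a_i-pb_i|$ for each $i$. We have reached the contradiction
\[2(p-1)\le|\pmb a-p\pmb b|<p\,\delta(\pmb b)+2(p-1)\le 2(p-1).\qedhere\]
\end{proof}

\section{Producing forms of small degree killed by $L$}

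We begin with a form in the middle degree and then apply the Frobenius endomorphism. The existence of the initial form also follows from the shape of the Hilbert function \cite[Thm.~1]{RRR}. We use instead the products of differences from classical invariant theory.

\begin{Lemma}\label{middle} If $\sigma(\pmb b)$ is even and any two entries of $\pmb b$ differ by at most $1$, then $0\le\delta(\pmb b)$.\end{Lemma}

\begin{proof} Write $\sigma(\pmb b)=2t$. For each $i$ we have $(b_i-1)+(b_i-2)\le 2t$, and hence $b_i-1\le t$. We must show that $L:A(\pmb b)_t\to A(\pmb b)_{t+1}$ is not injective. In the monomial bases this map is given by an integer matrix, whose rank cannot increase on reduction modulo $p$; so we may work over $\mathbb Q$.

Let $x_i$ act on $\mathbb Q[y_1,\dots,y_n]$ as $\partial/\partial y_i$, and put $Y=y_1^{b_1-1}\cdots y_n^{b_n-1}$. The map $u\mapsto u(Y)$ identifies $A(\pmb b)_j$ with the span of the monomials of degree $2t-j$ which divide $Y$, and it turns $L$ into $\sum_i\partial/\partial y_i$. Write $Y=w_1\cdots w_{2t}$ as a product of variables, with equal variables listed consecutively. No variable occurs more than $t$ times, so
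$$(w_1-w_{t+1})(w_2-w_{t+2})\cdots(w_t-w_{2t})$$
is a non-zero form of degree $t$. Its monomials divide $Y$, and it is killed by $\sum_i\partial/\partial y_i$.
\end{proof}

The idea behind the next bound is that of \cite[Lemmas 4.1 and 6.2]{KV}; see also \cite[Sect.~2]{V}. Its formulation as a taxicab distance is contained in \cite[Sect.~2.1]{La}.

\begin{Proposition}\label{far} If $\delta(\pmb a)\le0$ and $\pmb b$ is as in Lemma {\rm\ref{middle}}, then
$$(n-2)(q-1)\le|\pmb a-q\pmb b|\quad\text{for every }q.$$
\end{Proposition}

\begin{proof} Take a non-zero form $v\in A(\pmb b)$ with $Lv=0$ and $2\deg v\le\sigma(\pmb b)$. By Observation \ref{split}, the element $z=v(x_1^q,\dots,x_n^q)$ of $A(q\pmb b)$ is non-zero and is killed by $L^q$. The last non-zero term of the list $z,Lz,\dots,L^{q-1}z$ is killed by $L$; thus $2m(q\pmb b)\le q\,\sigma(\pmb b)+2(q-1)$. Since $\sigma(q\pmb b)=q\,\sigma(\pmb b)+n(q-1)$, we have $(n-2)(q-1)\le\delta(q\pmb b)$. Repeated use of Lemma \ref{neighbor} gives $\delta(q\pmb b)\le\delta(\pmb a)+|\pmb a-q\pmb b|$, and the result follows.
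\end{proof}

\begin{Theorem}\label{necessary} If $4\le n$ and $\delta(d\!:\!n)\le0$, then one of the following conditions is satisfied{\rm:}
\begin{itemize}
\item[{\rm(a)}] $n(d-1)\le 2p-2$, or
\item[{\rm(b)}] $n=4$, $p$ is odd, and $2d=Nq\pm1$, where $N$ is odd, $3\le N\le p$, and $q=p^e$ with $1\le e$.
\end{itemize}
\end{Theorem}

\begin{proof} Condition (a) holds if $d=1$. Otherwise, choose $q$ with $q<d\le pq$. We apply Proposition \ref{far} to $\pmb a=d\!:\!n$ three times. First use the power $pq$ and $\pmb b=1\!:\!n$. The result is $(n-2)(pq-1)\le n(pq-d)$; that is,
\begin{equation}\label{top} n(d-1)\le 2pq-2.\end{equation}
If $q=1$, then this is (a), so assume that $1<q$. We have $4q\le n(d-1)<2pq$; hence $p$ is odd. Let $cq$ be the multiple of $q$ nearest to $d$, and put $h=|d-cq|$. Then $1\le c$ and $h\le\frac{q-1}2$.

Suppose that $n(c-1)$ is odd, so that $5\le n$ and $2\le c$. Choose $c'=c\pm1$ with $|d-c'q|=q-h$. The tuple $\pmb b=(c,\dots,c,c')$ has even socle degree, and so
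$$(n-2)(q-1)\le (n-1)h+(q-h).$$
Therefore $\frac{3(q-1)}2\le(n-2)(q-1-h)\le q$, which forces $q=p=3$. But then $5\le cq-h\le d$, and (\ref{top}) gives $20\le16$.

Thus $n(c-1)$ is even, and we may use $\pmb b=c\!:\!n$ to obtain
$$(n-2)(q-1)\le nh\le \tfrac n2(q-1).$$
This forces $n=4$ and $h=\frac{q-1}2$; hence $2d=Nq\pm1$ with $N$ odd. Finally, $q<d$ and (\ref{top}) give
$$q<2d-1\le Nq\le 2d+1\le pq+2<(p+1)q,$$
so $3\le N\le p$ and (b) holds.
\end{proof}

\section{The WLP for $A(d\!:\!n)$ when $4\le n$}

It remains to compare conditions (a) and (b) with the list in the Introduction.

\begin{proof}[Proof of Theorem {\rm\ref{main}}] By Lemma \ref{translate}, $A$ has the WLP if and only if $\delta(d\!:\!n)\le0$. This inequality implies (a) or (b), by Theorem \ref{necessary}. Conversely, it follows from (a) by Corollary \ref{small}, and from (b) by Theorem \ref{cube}. So $A$ has the WLP if and only if (a) or (b) holds.

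If $p=2$, then only (a) can occur, and it says that $d=1$. This is (1).

If $p$ is odd and $n=4$, then (a) says that $1\le d\le\frac{p+1}2$, and these are the values listed in (2) for $e=0$. Put $N=2k+1$ to see that (b) gives the values listed in (2) for $1\le e$.

If $5\le n$, then again only (a) can occur, and it is equivalent to $\left\lfloor\frac{n(d-1)+3}2\right\rfloor\le p$. This is (3).
\end{proof}

\end{document}
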